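\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\XX}{\mathfrak X^r(M)}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf An elementary proof of Gutierrez's $C^r$-closing theorem for flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a $C^r$ vector field, $1\le r\le\infty$, with finitely many zeros on a closed orientable surface. Gutierrez showed that a nontrivial recurrent point can be made periodic by a $C^r$-small perturbation, provided its return map is semi-conjugate to an interval exchange in a certain set of full measure. We prove this for a set containing his, without ergodic theory. A homothety of a simplex replaces the theorem of Masur and Veech, and a count of Euler characteristic replaces the description of the domain of the return map.
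\end{abstract}

\section{Introduction}

The $C^r$-closing problem asks whether a nonwandering point of a vector field is periodic for some arbitrarily $C^r$-close vector field. Pugh [Pu] solved it for $r=1$. For $r\ge2$, Gutierrez obtained closing at recurrent points with typical combinatorics, first on the torus [Gu1] and then on all orientable surfaces [Gu4]. A result in terms of geodesic laminations was announced in [ArZ], and results under conditions on derivatives appear in [GP] and [Ll]. The examples of [Gu3] and [Car] show the limits of local and of twist perturbations. See [AnZ] for a survey.

This note reproves the theorem of [Gu4]. We keep its mechanism, which is to rotate the field until a trajectory closes inside a flow box with two corners identified. What we simplify is the proof that such boxes exist, which in [Gu4] rests on two substantial results.

The first is the ergodicity of Rauzy induction [Ma], [Ve]. Kerckhoff's combinatorial approach to this theory [Ker], developed further in [Fo], proceeds by showing that the columns of the Rauzy matrices keep returning to comparable sizes. We need neither ergodicity nor comparable columns. However distorted the matrix is, the interval belonging to its \emph{smallest} column has a definite chance of being much longer than all the others.

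The second is the part of the Structure Theorem of [Gu2] which limits the set where the return map is undefined. We do not examine that set. Three consecutive returns in monotone order draw a figure eight on the surface. Cutting along enough disjoint figure eights leaves more discs than there are singularities, and a disc without singularities is the required box.

The semi-conjugacy is a hypothesis of the theorem. Beyond basic facts on flows, surfaces and Lebesgue measure, the proof uses only the definition of Rauzy induction and the Poincar\'e--Bendixson theorem.

\section{Statement of the results}

Let $M$ be a closed, connected, orientable smooth surface of Euler characteristic $\chi$. Fix $1\le r\le\infty$ and give the space $\XX$ of $C^r$ vector fields the $C^r$ topology. We write $\gamma_p$ for the trajectory through $p$.

Let $\Delta_m$ be the simplex of positive probability vectors in $\mathbb R^m$, $m\ge 2$. For $\lambda\in\Delta_m$ and a permutation $\pi$ of $\{1,\dots,m\}$, the \emph{interval exchange} $E=(\lambda,\pi)$ cuts $[0,1)$ into left-closed, right-open intervals of lengths $\lambda_1,\dots,\lambda_m$ and translates the $i$th one to position $\pi(i)$. Its first return map to $[0,b)$, again an interval exchange, is denoted by $E_b$.

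A \emph{monotone triple} of a partially defined map $T$ of an interval is a triple $x,Tx,T^2x$ with $Tx$ strictly between $x$ and $T^2x$. Its \emph{span} is the closed interval with endpoints $x$ and $T^2x$. For $k\ge1$, let $\cA_k$ be the set of $E$ such that, for arbitrarily small $b$, the map $E_b$ has $k$ monotone triples with pairwise disjoint spans. Put $\cA=\bigcap_k\cA_k$.

\begin{teo}\label{measure}
If $\pi(1)\ne1$, then $(\lambda,\pi)\in\cA$ for almost every $\lambda\in\Delta_m$.
\end{teo}

Let $p$ be a nontrivial recurrent point of $X\in\XX$, in either direction of time. Let $\Sigma=[p,q)$ be an arc with closure transversal to $X$, such that $\gamma_p\cap(p,q)$ accumulates at $p$, and let $P$ be its first return map. We call $P$ \emph{semi-conjugate} to $E$ if there is a continuous monotone map $h:\Sigma\to[0,1)$, injective on $\gamma_p\cap\Sigma$, such that $h(p)=0$ and $h\circ P=E\circ h$ wherever $P$ is defined. The semi-conjugacies of [Gu4] have these properties.

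\begin{teo}\label{closing}
Suppose that $X$ has $K<\infty$ singularities and that $P$ is semi-conjugate to some $E\in\cA_k$ with $k>K-\chi$. Then for each $z\in\ov{\gamma_p}$, in particular for $z=p$, every neighborhood of $X$ in $\XX$ contains a vector field with a closed trajectory through $z$.
\end{teo}

An exchange with $\pi(1)=1$ fixes $0$, so no $P$ is semi-conjugate to it. Adding these exchanges to $\cA$ gives a set of full measure, independent of $M$, $X$ and $r$, on which closing holds. \emph{This is the main theorem of} [Gu4].

The set $\cB$ of [Gu4] is defined like $\cA$, except that the triples must be increasing and $E_b$ must be continuous on their spans. Thus $\cB\subset\cA$. The argument does not need $\cB$ itself to be typical, but we recover this too in Proposition~\ref{sign}.

For a given $K$, [Gu4, Theorem 2.3] asks for $\chi+K+3$ such spans, on the strength of a bound $\chi+K+2$ for the size of a finite set. That bound can be negative, so we read $-\chi$ for $\chi$ in both places; this does not affect $\cB$. So read, the statement follows from Theorem~\ref{closing}, which needs only $K-\chi+1$ spans.

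\section{Proof of the results}

We use the Poincar\'e--Bendixson theorem in the following form.
\begin{enumerate}
\item[(PB)] If a $C^1$ vector field is defined near a closed disc and the disc contains a half-trajectory, then the disc contains a singularity.
\end{enumerate}

Let $x_0,x_1,x_2$ be a monotone triple of the first return map to a subinterval of $\Sigma$. Let $\alpha$ and $\beta$ be the arcs of trajectory from $x_0$ to $x_1$ and from $x_1$ to $x_2$. The graph $G=[x_0,x_2]\cup\alpha\cup\beta$ is a figure eight with double point $x_1$. We say that the triple \emph{bounds a rectangle} if one of the pieces obtained by cutting $M$ along $G$ is a disc $D$ without singularities, having four convex corners and the following sides:
\[
\begin{CD}
x_1 @>{[x_1,x_2]}>> x_2\\
@A{\alpha}AA @AA{\beta}A\\
x_0 @>>{[x_0,x_1]}> x_1
\end{CD}
\]
The upper left and lower right corners are distinct in $D$ and coincide in $M$. We extend the natural immersion $D\to M$ to a slightly larger disc and pull vector fields back to that disc.

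Choose a smooth metric and an orientation on $M$. Let $X^\perp$ be $X$ turned through a right angle, and put $X_t=X+tX^\perp$. All the $X_t$ have the same singularities. The next two statements, and the idea of their proofs, come from [Gu4, Section 3].

\begin{prop}\label{twist}
For every small $\sigma>0$ there is a neighborhood $V$ of $p$ with the following property. If a triple $x_0,x_1,x_2$ with span in $V$ bounds a rectangle, then $x_1$ lies on a closed trajectory of some $X_t$ with $|t|\le\sigma$.
\end{prop}

\begin{proof}
Take flow box coordinates $(u,v)$ near $p$ in which $X=\partial_v$ and $\Sigma$ meets the box only in $\{v=0\}$. Let $\sigma$ be so small that $X_t(p)$ has positive $v$-component for $|t|\le\sigma$. The $u$-components of $X_\sigma(p)$ and $X_{-\sigma}(p)$ are nonzero and opposite. Shrink the box so that all these components stay bounded away from zero. Then, for $V$ small enough and distinct $x_0,x_1\in\Sigma\cap V$, we have the following, after replacing $X^\perp$ by $-X^\perp$ if necessary.
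\begin{enumerate}
\item[(a)] The forward $X_\sigma$-trajectory of $x_1$ reaches the vertical line through $x_0$ without leaving the box or meeting $\Sigma$ again.
\end{enumerate}

For $0<t\le\sigma$, the field $X_t$ crosses the bottom and right sides of $D$ strictly inwards, and the top and left sides strictly outwards. Its trajectory from the lower right corner enters the interior of $D$. By (PB) it meets $\partial D$ again, first at a point $e(t)$, which cannot lie on the closed bottom or right side. So $e(t)$ lies in the open left side, lies in the open top side, or is the upper left corner.

By transversality, each of the first two cases holds on an open subset of $(0,\sigma]$. The first holds at $t=\sigma$, by (a). The second holds for small $t$, since the trajectory then stays close to $\beta$ until it leaves $D$ near $x_2$. As $(0,\sigma]$ is connected, the third case occurs for some $t$. In $M$, this trajectory goes from $x_1$ to $x_1$.
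\end{proof}

\begin{teo}\label{rect}
If triples that bound rectangles have spans in every neighborhood of $p$, then the conclusion of Theorem~\ref{closing} holds.
\end{teo}

\begin{proof}
Consider the limits of sequences $z_n$ such that $z_n$ lies on a closed trajectory of $X_{t_n}$ and $t_n\to0$. They form a closed set, which is invariant under the flow of $X$ by continuous dependence. It contains $p$ by Proposition~\ref{twist}, and so it contains each $z\in\ov{\gamma_p}$.

Given such a sequence $z_n\to z$, put $F_n(x)=x+\varphi(x)(z-z_n)$ in a chart at $z$, where $\varphi$ is a smooth bump function equal to $1$ near $z$. For large $n$ these are diffeomorphisms of $M$, and they tend to the identity in $C^\infty$. The fields $(F_n)_*X_{t_n}$ tend to $X$ in $\XX$ and have closed trajectories through $z$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{measure}.}
For small $b$, the map $E_b$ depends only on the shortest initial block $\{1,\dots,m'\}$ preserved by $\pi$, and $m'\ge2$. By rescaling and Fubini's theorem we may assume that $m'=m$, that is, $\pi$ is \emph{irreducible}. We discard the null set of $\lambda$ with rationally dependent entries.

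Recall Rauzy induction [Ra], [Vi, Section 2]. Label the intervals by letters, and list the letters in two rows, in the order of the intervals and in the order of their images. The last letters of the two rows \emph{play}: the one with the longer interval \emph{wins} and the other \emph{loses}. Shorten the domain on the right by the loser's length and take the first return map. This is again an irreducible exchange of $m$ intervals. The loser's length is subtracted from the winner's, and the loser moves, in the row where it was last, to the place just after the winner. The other intervals and their images are unchanged. Rational independence excludes ties, so after $n$ steps we have a map $E_{b_n}$ with lengths $\lambda^{(n)}$. We begin with two standard facts.

\begin{enumerate}
\item[(b1)] $b_n\to0$.
\end{enumerate}
A winner plays again, but it cannot win forever, because the other lengths stay fixed while it wins. So a letter that plays infinitely often loses infinitely often. Its length tends to $0$, since the lengths of the successive losers have sum at most $1$. The intervals of the remaining letters, and their images, are eventually fixed. Both families lie in $[0,b_\infty)$, where $b_\infty=\lim b_n$, and have total length $b_\infty$, so both tile this interval. Irreducibility forces $b_\infty=0$.

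\begin{enumerate}
\item[(b2)] If a letter $j$ wins $mL$ times in a row starting from $E_{b_n}$, then $E_{b_n}$ translates its interval by a number $\tau$ with $0<L|\tau|<\lambda^{(n)}_j$.
\end{enumerate}
Indeed, $j$ is last in one row, and $|\tau|$ is the total length of the letters following it in the other. These letters lose in cyclic order, so each of their lengths is subtracted from $\lambda_j^{(n)}$ at least $L$ times.

When $L=3k$, the interval in (b2) contains $3k$ points $s,s+\tau,s+2\tau,\dots$, which form $k$ monotone triples with disjoint spans. If arbitrarily long winning runs occur, then they occur arbitrarily late. By (b1), it therefore suffices to show that for each $L\ge1$ the set
\[
W=\{\lambda:\text{ no letter ever wins $L$ times in a row}\}
\]
has measure zero.

A \emph{cell} of order $n$ is the set of $\lambda\in\Delta_m$ with prescribed outcomes of the first $n$ steps. The main point is this estimate.
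\begin{enumerate}
\item[(b3)] In every cell, a proportion at least $c=(L+1)^{1-m}$ lies outside $W$.
\end{enumerate}
A step is undone by adding the loser's length to the winner's, and this can be done to any positive vector. So the cell is $\Delta_m\cap A\,\mathbb R_{>0}^m$ for a nonnegative invertible matrix $A$, and on it $\lambda=A\lambda^{(n)}$. Let $H_1,\dots,H_m$ be the column sums of $A$. The cell is the simplex whose vertices are the columns divided by their sums, and the barycentric coordinates of $\lambda$ are $H_i\lambda_i^{(n)}$.

Choose $j$ with $H_j$ \emph{smallest}. The part of the cell where $H_j\lambda_j^{(n)}>L/(L+1)$ is the image of the cell under a homothety of ratio $1/(L+1)$, so it has relative measure $c$. On this part,
\[
L\sum_{i\ne j}\lambda_i^{(n)}\ \le\ \frac{L}{H_j}\sum_{i\ne j}H_i\lambda_i^{(n)}\ <\ \frac{L}{(L+1)H_j}\ <\ \lambda_j^{(n)}.
\]
By (b1) the letter $j$ eventually plays. Until then its length is constant and the other lengths do not increase. It then wins at least $L$ times in a row. This proves (b3).

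Let $W_n$ be the union of the cells of order $n$ in which no run of $L$ wins has yet occurred. These sets decrease to $W$, and (b3) gives $|W|\le(1-c)|W_n|$. Letting $n\to\infty$, we get $|W|=0$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{closing}.}
We verify the hypothesis of Theorem~\ref{rect}. The set $O=h(\gamma_p\cap\Sigma)$ consists of infinitely many consecutive points of the $E$-orbit of $0$, and it accumulates at $0$. In particular it contains no periodic point. We first prove a case of the classical minimality property of interval exchanges (compare [Kea]).
\begin{enumerate}
\item[(c1)] $O$ is dense in some interval $[0,\delta)$.
\end{enumerate}
Let $S$ be the finite set formed by $0$, $1$, the discontinuities of $E$, and the symmetric difference of $O$ and $E^{-1}O$. Call the components of $(0,1)\setminus\ov O$ \emph{gaps}, and call a gap \emph{special} if its closure meets $S$. Any other gap is translated by $E$ onto a gap. Only finitely many gaps have a given length, so if the iterates of a gap never reached a special gap, one of them would be periodic. A power of $E$ would then be the identity near its endpoints, and would fix points of $O$, which is impossible. Hence every gap has the length of one of the finitely many special gaps. So there are finitely many gaps. None has $0$ as an endpoint, and (c1) follows.

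Put $\Sigma_b=h^{-1}[0,b)$, and let $T$ be the first return map to this interval, so that $h\circ T=E_b\circ h$. As $h$ is monotone and is positive at points arbitrarily near $p$, the interval $\Sigma_b$ shrinks to $p$ when $b\to0$.
\begin{enumerate}
\item[(c2)] For arbitrarily small $b$, the map $T$ has $k$ monotone triples with pairwise disjoint spans.
\end{enumerate}
Take $b<\delta$ for which $E_b$ has $k$ such triples. Both $E_b$ and $E_b^2$ are right-continuous, so the initial points may be moved slightly to the right. All but at most two points of $\gamma_p\cap\Sigma_b$ belong to the domain of $T^2$. By (c1), we may thus take each initial point to be $h(x)$ with $x$ in that domain. Since $h$ is monotone, the triples $x,Tx,T^2x$ satisfy (c2).

\begin{enumerate}
\item[(c3)] One of these $k$ triples bounds a rectangle.
\end{enumerate}
Their figure eights are pairwise disjoint, because the spans are disjoint and the arcs are first return arcs to $\Sigma_b$. Each has Euler characteristic $-1$. Cutting $M$ along all of them therefore gives a compact surface of Euler characteristic $\chi+k>K$. Every component has boundary, so it contributes $1$ if it is a disc and at most $0$ otherwise. There are thus more than $K$ discs, and one of them, $D$, contains no singularity.

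The boundary of $D$ comes from a single figure eight. Picture $x_0,x_1,x_2$ from left to right, with $X$ pointing upwards. Since $M$ is orientable, left and right are preserved along $\alpha$ and $\beta$. The cut therefore produces three boundary circles:
\begin{enumerate}
\item[(i)] the lower side of $[x_0,x_1]$ and the left side of $\alpha$;
\item[(ii)] the upper side of $[x_1,x_2]$ and the right side of $\beta$;
\item[(iii)] the upper side of $[x_0,x_1]$, the right side of $\alpha$, the lower side of $[x_1,x_2]$ and the left side of $\beta$.
\end{enumerate}
A disc bounded by (i) is negatively invariant, and a disc bounded by (ii) is positively invariant. By (PB), either would contain a singularity. So $\partial D$ is (iii), which proves (c3). Theorem~\ref{rect} now applies. \qed

\medskip
The closing theorem is proved. We end by recovering the one-sided measure statement [Gu4, Theorem 2.1], in which the restriction $\pi(1)\neq1$ must be understood. We use a density argument in the manner of Cassels [Cas, Lemma 9], along the standard suspension vector of $\pi$ (see [Vi]).

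\begin{prop}\label{sign}
If $\pi(1)\ne1$, then $(\lambda,\pi)\in\cB$ for almost every $\lambda$.
\end{prop}

\begin{proof}
Again we may take $\pi$ irreducible. Fix $L\ge1$ and $\delta>0$. Let $U$ be the set of $\lambda$ admitting $b<\delta$, $H\ge1$ and a closed interval $J\subset(0,b)$ such that:
\begin{enumerate}
\item[(d1)] $E^iJ$ lies in the interior of an exchanged interval for $0\le i<H$, lies in $(b,1)$ for $0<i<H$, and lies in $(0,b)$ for $i=H$;
\item[(d2)] $E^H$ translates $J$ by an amount in $(0,|J|/L)$.
\end{enumerate}
The set $U$ is open. It suffices to show that it has full measure, and then to intersect over sequences $L\to\infty$ and $\delta\to0$.

The $i$th interval is translated by $\tau_i(\lambda)=\sum_{\pi(j)<\pi(i)}\lambda_j-\sum_{j<i}\lambda_j$. Put $w_j=j-\pi(j)$, so that $\sum w_j=0$. In $\tau_i(w)$ the first sum is nonnegative and the second is nonpositive, and by irreducibility they do not both vanish. Hence, along $\lambda+tw$, all translations increase at speeds in $[1,C]$ and all endpoints move at speeds at most $C$, where $C$ depends only on $m$. Put $\eta=1/(15CL)$.

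For almost every $\lambda$, the proof of Theorem~\ref{measure} gives arbitrarily small $b=b_n$ and an exchanged interval $I$ of $E_b$, of length $\ell$, whose translation has absolute value less than $\eta\ell$. By induction on the Rauzy steps, $I$ has a constant return time $H$, and each of $I,\dots,E^{H-1}I$ lies in a single exchanged interval of $E$. Let $J$ be the closed middle third of $I$, and put $\rho=2\eta\ell/H$.

Replace $\lambda$ by $\lambda+tw$, with $\rho/2\le t\le\rho$. The endpoints move by at most $2C\eta\ell<\ell/6$. By induction on $i\le H$, the same bound holds for the $i$th iterate of $J$, so (d1) is satisfied. The translation of $J$ increases by an amount in $[\eta\ell,2C\eta\ell]$, which gives (d2).

Thus, for almost every $\lambda$, the set $U$ contains half of arbitrarily short segments $[\lambda,\lambda+\rho w]$. By Lebesgue's density theorem on the lines parallel to $w$, and Fubini's theorem, the complement of $U$ has measure zero.
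\end{proof}

\end{document}
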